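\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\I}{\operatorname{Id}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dd}{\operatorname{div}\operatorname{div}}

\title{\bf A Short Proof of the Onsager-type Theorem\\ for Odd 2D Active Scalar Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\pa_t\theta+T\theta\cdot\na\theta=0$ on $\T^2$, where $T\ne0$ is a divergence-free Fourier multiplier whose symbol is odd and homogeneous of degree $\delta\in[-1,0]$. X.~Zhao proved that for each $\gamma<1+\frac{2\delta}3$ there is a nontrivial weak solution with compact support in time and $\Lambda^{-1}\theta\in C^\gamma(\R\times\T^2)$. This includes the flexible part of the Onsager conjecture for the 2D Euler and SQG equations. We give a short, self-contained proof, which yields one solution for all these $\gamma$ at once. The Newton iteration of Giri and Radu is replaced by a feedback rule: on each short time interval, the waves are chosen to cancel the error accumulated on the preceding interval. The induction carries two sup-norm bounds. It needs no gluing, no mollification along the flow, no time derivative of the stress and no trilinear multiplier estimate.
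\end{abstract}

\noindent\textbf{Keywords:} Onsager conjecture, active scalars, convex integration, feedback

\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}

Our subject is the active scalar equation
\begin{equation}\label{ASE}
\pa_t\theta+u\cdot\na\theta=0,\qquad u=T\theta,
\end{equation}
for a real function $\theta$ of zero mean on $\T^2=\R^2/(2\pi\Z)^2$. The symbol $m$ of $T$ is smooth on $\R^2\setminus\{0\}$, odd, orthogonal to the frequency, and homogeneous of degree $\delta\in[-1,0]$. It is understood that $u$ is real and that $m\not\equiv0$; for $m\equiv0$ every solution is stationary. Equivalently,
\[
m(\xi)=i\xi^\perp m_0(\xi),\qquad m_0\not\equiv0\ \text{ real, even and homogeneous of degree }\delta-1 .
\]
The function $m_0$ may have zeros and may change sign. The choice $m_0=|\xi|^{\delta-1}$ gives the modified SQG family, which runs from the 2D Euler equation ($\delta=-1$) to the SQG equation ($\delta=0$).

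Let $T_0$ have symbol $m_0$, and let $\Lambda=(-\Delta)^{1/2}$. Smooth solutions conserve the Hamiltonian $\mathcal H(\theta)=\frac12\int\theta\,T_0\theta\,dx$. The Onsager-type problem asks how much H\"older regularity of $\Lambda^{-1}\theta$ this law requires. The critical exponent is
\[
\gamma_*=1+\tfrac{2\delta}3 .
\]
For conservation above the threshold, see \cite{CET} (Euler), \cite{IV} (SQG) and \cite{IM2} (modified SQG).

Below the threshold, counterexamples come from the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. The sharp exponent was reached by Isett \cite{Is} for 3D Euler and by Giri and Radu \cite{GR} for 2D Euler. For SQG, after \cite{BSV,IM}, it was reached independently by Dai, Giri and Radu \cite{DGR} and by Isett and Looi \cite{IL}. The general case is the main theorem of Zhao \cite{Z}: for each $\frac{1+\delta}2\le\gamma<\gamma_*$ there is a nontrivial weak solution with compact support in time and $\Lambda^{-1}\theta\in C^\gamma(\R\times\T^2)$. We give a new proof of that theorem, in a slightly stronger form.

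\begin{thm}\label{main}
Equation \eqref{ASE} has a weak solution $\theta$ with compact support in time such that
\[
\Lambda^{-1}\theta\in C^\gamma(\R\times\T^2)\qquad\text{for every }\ 0\le\gamma<1+\tfrac{2\delta}3,
\]
and $\mathcal H(\theta(t))\neq0$ for some $t$. In particular, $\theta$ is nontrivial and does not conserve the Hamiltonian.
\end{thm}

\begin{rem}\label{weak}
Weak solutions are understood as in \cite{IM2,Z}. For smooth $\varphi$, the quadratic form $\mathcal Q[\varphi,\theta]=\int_{\T^2}\varphi\,T\theta\cdot\na\theta\,dx$ extends continuously to $\theta\in\dot H^{(\delta-1)/2}$; see Lemma \ref{form}. A weak solution is a function $\theta\in L^2_{\rm loc}(\R;\dot H^{(\delta-1)/2})$ such that $\int_\R\big(\mathcal Q[\varphi,\theta]-\langle\theta,\pa_t\varphi\rangle\big)dt=0$ for all $\varphi\in C_c^\infty(\R\times\T^2)$.
\end{rem}

\subsection{Earlier proofs, their difficulties, and the new idea}

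In two dimensions, waves with different directions interact too strongly unless they act at different times. Such waves can cancel the stress only on average in time, and a corrector must absorb the difference. This idea is due to Cheskidov and Luo \cite{CL}, and Giri and Radu \cite{GR} brought it to the Onsager exponent. We keep this framework. From \cite{GR} we also take the balance of errors that fixes the time scale, and the use of two sets of phases, one before and one after the corrector is added. Three parts of the proof in \cite{Z} are replaced.

\begin{enumerate}
\item \emph{The Newton iteration.} In \cite{GR,DGR,IL,Z} the corrector is built on short time intervals and glued. The gluing error is too large, so the construction is repeated within each stage, and the number of repetitions tends to infinity as $\gamma\to\gamma_*$. Material derivatives of the stresses have to be propagated, and the stresses have to be mollified along the flow. A recent construction of $L^p$ solutions of SQG by Dai \cite{D} avoids differentiating the stress in time. It still uses a sequence of temporal steps in each stage, and a number of spatial derivatives that grows as the critical exponent is approached.

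We solve one linear equation for the corrector, forward in time, and never cut it off. At the start of each short interval, the wave amplitudes are read off from the current value of the corrector, so that the waves remove this value by the end of the interval. What accumulates meanwhile is left to the next interval. This is the new idea of the paper, and its analysis is Proposition \ref{feedback}. It resembles error feedback in sigma-delta quantization \cite{DD}. Using a short-lived wave to deliver a prescribed impulse goes back to Shnirelman \cite{Sh}.

\item \emph{The multilinear estimates.} The trilinear estimates of \cite{Z} control material derivatives of stresses, so we have no use for them. We need one bilinear estimate, which puts the linearized equation in double divergence form (Lemma \ref{linearized}). For SQG, estimates with this role appear in \cite{DGR,IL}, and the closest statement is \cite[Lemma 2.1]{D}. Our proof covers every $m$ and stays at the level of $\theta$. It rests on the Irving--Kirkwood formula for the stress of a pair interaction \cite{IK}, a physical-space counterpart of the Fourier computations in \cite{BSV,IM}. The same formula gives the self-interaction of a wave.

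\item \emph{The classification of multipliers.} In \cite{Z} the stress is decomposed pointwise, which requires a case analysis of $m$. We decompose it by multipliers of degree zero, as Cheng, Kwon and Li \cite{CKL} did for SQG. For general $m$ this takes only a short compactness argument (Lemma \ref{algebra}).
\end{enumerate}

We also use transported phases \cite{Is0}, the expansion of a multiplier acting on a wave \cite{IV}, the double divergence form of the error and the leading stress of a wave \cite{IM}, and iterates with compact Fourier support \cite{BSV,CKL}. Everything that we need from these works is proved below.

\subsection{Further remarks}

Each stage loses only a fixed power of the logarithm of the frequency. We can therefore use the frequencies $2^{q^2}$, and no parameter depends on $\gamma$. This is why one solution serves for all $\gamma<\gamma_*$. Isett and Looi \cite{IL} point to the double exponential growth of frequencies in the Newton step as the obstacle to a result of this type for SQG. For 3D Euler such a result is due to Isett \cite{Is2}. We do not treat the even multipliers discussed in the appendix of \cite{Z}.

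\subsection{Notations}\label{notation}

\begin{enumerate}
\item We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on $m$, on fixed cutoffs and symbols, and on the number of derivatives involved.
\item We set $\xi^\perp=(-\xi_2,\xi_1)$ and $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. For a matrix field, $\dd R=\pa_a\pa_bR^{ab}$. Repeated indices $a,b,c$ are summed. Also,
\[
\cN(f,\psi)=Tf\cdot\na\psi+T\psi\cdot\na f .
\]
\item A function has \emph{frequency at most $\nu$} if its spatial Fourier coefficients vanish for $|k|>\nu$. The multiplier with symbol $\sigma(k)$ is denoted by $\sigma(D)$. A multiplier \emph{of degree $d$} has a symbol that is smooth and $d$-homogeneous on $\R^2\setminus\{0\}$, and it annihilates constants.
\item Fix a smooth radial $\chi:\R^2\to[0,1]$ with $\chi=1$ for $|k|\le\frac12$ and $\chi=0$ for $|k|\ge1$. Put $P_\nu=\chi(D/\nu)$, and $\Delta_\nu=P_\nu-P_{\nu/2}$ for $\nu=2,4,8,\dots$. The symbol of $\Delta_\nu$ is supported in $\nu/4\le|k|\le\nu$.
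\item The supremum norm is $\|\cdot\|_0$. Spatial derivatives are \emph{weighted} by the frequency $\mu\ge1$ of the current approximate solution:
\[
\|f\|_N=\max_{|\alpha|\le N}\mu^{-|\alpha|}\|\pa_x^\alpha f\|_0 .
\]
Thus $\|f\psi\|_N\lesssim\|f\|_N\|\psi\|_N$. Norms include a supremum over the time interval under discussion, unless a time is displayed.
\end{enumerate}

\section{The inductive proposition and the proof of the main theorem}

\subsection{The relaxed equation and the inductive bounds}

We work with smooth real solutions $(\theta,R)$ on $\R\times\T^2$ of
\begin{equation}\label{ASR}
\pa_t\theta+T\theta\cdot\na\theta=\dd R,
\end{equation}
where $\theta$ has zero mean and $R$ is a matrix field. Throughout,
\[
p=1+\tfrac\delta3\in\big[\tfrac23,1\big].
\]
In the next statement, $\mu$ and $\la$ are the old and new frequencies. The number $h$ is the factor by which the new waves exceed the critical size.

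\begin{prop}\label{step}
There is $C_0\ge1$, depending only on $m$, with the following property. Let $\la=2^\ell$ with an integer $\ell\ge C_0$, let $1\le\mu\le\ell^{-3}\la$, and let $h,t_*>0$. Suppose that $(\theta,R)$ solves \eqref{ASR}, has frequency at most $\mu$, vanishes for $t\notin[0,t_*]$, and satisfies
\begin{equation}\label{hyp}
\|\theta\|_0\le\ell^{-4}h\mu^{-2\delta/3},\qquad \|R\|_0\le\ell^{-2}h^2\la^{-p}.
\end{equation}
Then there is a solution $(\theta',R')$ of \eqref{ASR} that has frequency at most $\la$, vanishes for $t\notin[0,t_*+2h^{-1}\mu^{-p}]$, and satisfies
\begin{equation}\label{concl}
\|\theta'\|_0\le C_0h\la^{-2\delta/3},\qquad
\|\Lambda^{-1}(\theta'-\theta)\|_0\le C_0\ell h\la^{-\gamma_*},\qquad
\|R'\|_0\le C_0\ell^2h^2\Big(\frac{\mu}{\la^2}\Big)^p .
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1. The iteration.} Set
\[
\la_q=2^{q^2},\qquad h_q=(q!)^9,
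\]
and let $q_0$ be large. For $q\ge q_0$ we construct solutions $(\theta_q,R_q)$ of \eqref{ASR}, of frequency at most $\la_q$, with
\begin{equation}\label{ind}
\|\theta_q\|_0\le C_0h_q\la_q^{-2\delta/3},\qquad \|R_q\|_0\le(q+1)^{-4}h_{q+1}^2\la_{q+1}^{-p}.
\end{equation}
Rational directions are dense, so we can fix $k_0\in\Z^2\setminus\{0\}$ with $m_0(k_0)\ne0$. Start from
\[
\theta_{q_0}=\zeta(t)\cos(k_0\cdot x),\qquad R_{q_0}=(\Delta^{-1}\pa_t\theta_{q_0})\I .
\]
This solves \eqref{ASR}, since the nonlinearity vanishes on a plane wave. We take $\zeta\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ at some time $s_0$, and so slowly varying that \eqref{ind} holds.

Given $(\theta_q,R_q)$, apply Proposition \ref{step} with $\mu=\la_q$, $\la=\la_{q+1}$, $\ell=(q+1)^2$ and $h=h_{q+1}$. Its hypotheses hold for large $q$, because $\mu/\la=2^{-2q-1}$ and $C_0h_q\le(q+1)^{-8}h_{q+1}$. Call the result $(\theta_{q+1},R_{q+1})$. Since $\la_q/\la_{q+1}^2=4/\la_{q+2}$, we get
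\[
\|R_{q+1}\|_0\le4C_0(q+2)^{-14}h_{q+2}^2\la_{q+2}^{-p}.
\]
Hence \eqref{ind} holds at level $q+1$. All iterates vanish outside one bounded time interval, as $\sum_qh_{q+1}^{-1}\la_q^{-p}<\infty$.

\medskip\noindent
\textbf{Step 2. Regularity in space and time.} Write $X\lessapprox Y$ if $X\le(q!)^CY$ with $C$ independent of $q$ and $q_0$. Note that $(q!)^C=\la_q^{o(1)}$. By Lemma \ref{bern}, applied with $\mu=\la=2\la_q$, a multiplier $H$ of degree $d\ge0$ satisfies $\|Hf\|_0\lessapprox\la_q^d\|f\|_0$ when $f$ has frequency at most $2\la_q$.

Let $V_q=\Lambda^{-1}\theta_q$. By \eqref{concl},
\begin{equation}\label{incr}
\|V_q-V_{q-1}\|_0\lessapprox\la_q^{-\gamma_*}.
\end{equation}
The operator $T\Lambda$ has degree $1+\delta\in[0,\gamma_*]$. Thus $\|T(\theta_q-\theta_{q-1})\|_0\lessapprox1$, and summation gives $\|T\theta_q\|_0\lessapprox1$. Now
\[
\na V_q=\na\Lambda^{-1}\theta_q,\qquad \pa_tV_q=\Lambda^{-1}\dd R_q-\Lambda^{-1}\div(\theta_qT\theta_q).
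\]
By \eqref{ind} and $p\ge\gamma_*$, we obtain $\|\na_{t,x}V_q\|_0\lessapprox\la_q^{1-\gamma_*}$. As $\gamma_*\le1$, the same bound holds for $V_q-V_{q-1}$. Interpolation with \eqref{incr} gives
\[
\|V_q-V_{q-1}\|_{C^\gamma(\R\times\T^2)}\lessapprox\la_q^{\gamma-\gamma_*}.
\]
So $V_q$ converges in $C^\gamma(\R\times\T^2)$ for every $\gamma<\gamma_*$. Call the limit $\Lambda^{-1}\theta$.

\medskip\noindent
\textbf{Step 3. The limit.} By Plancherel's theorem and \eqref{incr},
\begin{equation}\label{Hconv}
\sup_t\|\theta_q-\theta_{q-1}\|_{\dot H^{(\delta-1)/2}}\lessapprox\la_q^{\frac{1+\delta}2-\gamma_*},
\end{equation}
and the exponent is negative. Thus $\theta_q\to\theta$ in $C_t\dot H^{(\delta-1)/2}$. Since $R_q\to0$ uniformly, Lemma \ref{form} shows that $\theta$ is a weak solution. The sum of \eqref{Hconv} over $q>q_0$ tends to zero as $q_0\to\infty$. The Hamiltonian is continuous on $\dot H^{(\delta-1)/2}$ and is nonzero at $\cos(k_0\cdot x)$. Hence $\mathcal H(\theta(s_0))\ne0$ if $q_0$ is large. \qed

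\subsection{Parameters and outline of the inductive step}\label{outline}

It remains to prove Proposition \ref{step}. From now on its hypotheses are in force, and $\ell$ is large enough to absorb any implicit constant. Set
\[
A=h\la^{-2\delta/3},\qquad M=h^2\la^{-p},\qquad \tau=h^{-1}\mu^{-p},\qquad \ep=(\mu/\la)^p .
\]
These are the amplitude of the waves, the size of their stress, the length of the time intervals, and the gain in the stress. Direct substitution, with $\frac23\le p\le1$, gives
\begin{equation}\label{par}
M=\la^{\delta-1}A^2,\qquad \tau^2\mu^{3+\delta}M=\ep,\qquad \frac{A}{\tau\la^2}=\ep M,\qquad \mu\tau M\le\frac A\la,\qquad \frac\mu\la\le\ep\le\ell^{-2}.
\end{equation}
Let $u=T\theta$ and $D_t=\pa_t+u\cdot\na$. By \eqref{hyp} and Lemma \ref{bern},
\begin{equation}\label{hyp2}
\tau\mu^{1+\delta}\|\theta\|_5\lesssim\ell^{-4},\qquad \tau\|\na u\|_4\lesssim\ell^{-3},\qquad \|R\|_4\lesssim\ell^{-2}M .
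\end{equation}
The bound required of the new stress is $\|R'\|_0\lesssim\ell^2\ep M$.

We will take $\theta'=\theta+z+W$, with a corrector $z$ and a wave $W$. A wave in the $j$-th direction contributes about $g_j(t)^2Q_j\rho_j$ to the equation. Here $g_j$ is a time profile of mean square one, $\rho_j>0$ is at our disposal, and $Q_j$ is a second-order operator with constant coefficients. We can write $\dd R=\sum_jQ_jH_jR$, and we seek $z=\sum_jQ_jZ_j$. If the background flow is ignored, the equation to be solved is
\[
\pa_tZ_j=-g_j^2r_j-H_jR,\qquad \rho_j=\text{constant}+r_j .
\]
On an interval $[t_n,t_n+\tau]$, choose $r_j=Z_j(t_n)/\tau$. Then
\[
Z_j(t_n+\tau)=-\int_{t_n}^{t_n+\tau}H_jR\,dt .
\]
The old value of $Z_j$ has disappeared. So $Z_j$ stays of size $\tau\|H_jR\|_0$ for all time, however $R$ depends on $t$. With the background flow, a small fraction of the old value survives, and the bound persists.

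The largest errors are the self-interaction of $z$, of size $\mu^{3+\delta}(\tau M)^2$, and the cost of switching the waves on and off, of size $A/(\tau\la^2)$. Our choice of $\tau$ makes both equal to $\ep M$.

\section{An algebraic lemma}

The stress produced by a wave in the direction $\xi\ne0$ will be a positive multiple of
\[
B(\xi)=\xi^\perp\odot\na m_0(\xi).
\]
This matrix is homogeneous of degree $\delta-1$. It is the symmetric part of $-i\na m(\xi)$, because the derivative of $\xi\mapsto\xi^\perp$ is antisymmetric.

\begin{lem}\label{algebra}
There are vectors $\xi_1,\dots,\xi_J$ with dyadic rational coordinates and $\frac18<|\xi_j|<\frac16$, and multipliers $H_1,\dots,H_J$ of degree $0$ from real matrix fields to real functions, such that
\begin{equation}\label{QH}
\sum_jQ_jH_jG=\dd G\qquad\text{for all smooth }G .
\end{equation}
Here $B_j=B(\xi_j)$ and $Q_jf=\dd(B_jf)$.
\end{lem}

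\begin{proof}
Fix a unit vector $k$. We claim that
\[
k\cdot B(\xi)k=(k\cdot\xi^\perp)\,(k\cdot\na m_0(\xi))
\]
is nonzero for some $\xi$. Otherwise $m_0$ is constant on every line parallel to $k$ that misses the origin. As $m_0$ tends to zero at infinity, this forces $m_0\equiv0$, a contradiction.

By homogeneity and continuity, $\xi$ can be taken dyadic rational with $\frac18<|\xi|<\frac16$. The same $\xi$ works for all nearby $k$. By compactness of the circle, there are $\xi_1,\dots,\xi_J$ such that the quadratic forms $b_j(k)=k\cdot B_jk$ have no common zero $k\ne0$. Define
\[
\widehat{H_jG}(k)=\frac{b_j(k)}{b_1(k)^2+\dots+b_J(k)^2}\;k\cdot\widehat G(k)k .
\]
Since $Q_j$ has symbol $-b_j$, identity \eqref{QH} follows.
\end{proof}

For large $\ell$ we have $\la\xi_j\in\Z^2$ for every $j$.

\section{Bilinear Fourier multiplier analysis}

The oddness of $m$ is used through the following identity.

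\begin{lem}\label{IK}
Let $\kappa$ be an odd, divergence-free Schwartz vector field on $\R^2$. For smooth periodic $f,\psi$,
\[
(\kappa*f)\cdot\na\psi+(\kappa*\psi)\cdot\na f=\dd\cB_\kappa(f,\psi),
\]
where
\[
\cB_\kappa(f,\psi)(x)=-\int_0^1\!\!\int_{\R^2}(\kappa(y)\odot y)\,f(x-(1-s)y)\,\psi(x+sy)\,dy\,ds .
\]
\end{lem}

\begin{proof}
The left side is the divergence of $\psi\,(\kappa*f)+f\,(\kappa*\psi)$. As $\kappa$ is odd, this field equals
\[
\int_{\R^2}\kappa(y)\big[f(x-y)\psi(x)-f(x)\psi(x+y)\big]dy .
\]
The function $F_s=f(x-(1-s)y)\psi(x+sy)$ satisfies $\pa_sF_s=y\cdot\na_xF_s$. So the bracket is $F_0-F_1=-\int_0^1y\cdot\na_xF_s\,ds$. Finally, $\dd$ sees only the symmetric part of a matrix.
\end{proof}

The next lemma says that the linearized equation acts on second-order potentials as a transport equation, up to a term that loses no derivative of the potential.

\begin{lem}\label{linearized}
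For each $j$ there is a bilinear map $K_j$, from pairs of real functions of frequency at most $\la$ to real matrix fields, such that
\begin{gather}
\cN(f,Q_j\psi)=Q_j(Tf\cdot\na\psi)+\dd K_j(f,\psi),\label{Kid}\\
\|K_j(f,\psi)\|_N\lesssim\ell^2\mu^{1+\delta}\|f\|_{N+1}\|\psi\|_N\qquad(N\ge0).\label{Kest}
\end{gather}
\end{lem}

\begin{proof}
Drop the index $j$ and put $v=Tf$. Since $\div v=0$, the product rule gives
\begin{align*}
Q(v\cdot\na\psi)&=v\cdot\na Q\psi+2B^{ab}\pa_av^c\,\pa_b\pa_c\psi+Qv\cdot\na\psi,\\
\pa_b\pa_c(B^{ab}\psi\,\pa_av^c)&=B^{ab}\pa_av^c\,\pa_b\pa_c\psi+Qv\cdot\na\psi .
\end{align*}
With $U=QT$, it follows that
\begin{equation}\label{split}
\cN(f,Q\psi)-Q(v\cdot\na\psi)=-2\pa_b\pa_c(B^{ab}\psi\,\pa_av^c)+\big(Uf\cdot\na\psi+U\psi\cdot\na f\big).
\end{equation}
Let $X=\mu^{1+\delta}\|f\|_1$ and $f_{\nu'}=\Delta_{\nu'}f$. As $0\le1+\delta\le1$, Lemma \ref{bern}(iii) gives
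\[
\|\na v\|_0\lesssim\ell X,\qquad (\nu')^{1+\delta}\|f_{\nu'}\|_0\lesssim X .
\]
So the first term on the right of \eqref{split} is the double divergence of a matrix of size $O(\ell X\|\psi\|_0)$.

Put $U_\nu=U\Delta_\nu$. The second term is the sum of the $O(\ell^2)$ expressions
\[
E_{\nu,\nu'}=U_\nu f_{\nu'}\cdot\na\psi+U_\nu\psi\cdot\na f_{\nu'},\qquad 2\le\nu,\nu'\le2\la\ \text{ dyadic}.
\]
We write each of them as the double divergence of a matrix of size $O(X\|\psi\|_0)$.

\emph{Case $\nu\le8\nu'$.} The symbol of $U$ is odd, imaginary, orthogonal to $k$, and of degree $2+\delta$. So $U_\nu$ is convolution with a real kernel $\kappa$ as in Lemma \ref{IK}, and $\int|\kappa(y)||y|\,dy\lesssim\nu^{1+\delta}$ by scaling. Take the matrix $\cB_\kappa(f_{\nu'},\psi)$. Its size is $O(\nu^{1+\delta}\|f_{\nu'}\|_0\|\psi\|_0)$, which suffices because $1+\delta\ge0$.

\emph{Case $\nu\ge16\nu'$.} Now $U_\nu f_{\nu'}=0$, and $E_{\nu,\nu'}$ has Fourier support in $\nu/8\le|k|\le2\nu$. Take the matrix $(\Delta^{-1}E_{\nu,\nu'})\I$. By Lemma \ref{bern}(ii), its size is $O(\nu^\delta\nu'\|f_{\nu'}\|_0\|\psi\|_0)$, which suffices because $\delta\le0$.

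Let $K$ be the sum of all these matrices. Then \eqref{Kid} holds, and so does \eqref{Kest} for $N=0$. The map $K$ is bilinear and commutes with translations. Hence $\pa_aK(f,\psi)=K(\pa_af,\psi)+K(f,\pa_a\psi)$, and \eqref{Kest} follows for all $N$.
\end{proof}

\section{The feedback step}

\subsection{Time profiles and phases}

Let $t_n=n\tau$ and $I_n=[t_n,t_{n+1}]$ for $n\ge0$. Fix $J$ real functions in $C_c^\infty((0,1))$ with disjoint supports and unit $L^2$ norms. Extend them periodically and rescale time by $\tau$. This gives functions $g_1,\dots,g_J$ with disjoint supports, vanishing near each $t_n$, such that
\[
\int_{I_n}g_j^2\,dt=\tau,\qquad |g_j|+\tau|g_j'|\lesssim1 .
\]
On each $I_n$, define phases by
\[
D_t\phi_j=0,\qquad \phi_j(t_n,x)=\xi_j\cdot x .
\]
The function $\phi_j-\xi_j\cdot x$ is periodic, and $D_t\pa_a\phi_j=-\pa_au\cdot\na\phi_j$. Lemma \ref{transport} gives $\|\na\phi_j-\xi_j\|_4\lesssim\tau\|\na u\|_4(1+\|\na\phi_j-\xi_j\|_4)$. By \eqref{hyp2} and the chain rule,
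\begin{equation}\label{phase}
\|\na\phi_j-\xi_j\|_4+\|B(\na\phi_j)-B_j\|_4\lesssim\ell^{-3}.
\end{equation}

\subsection{Construction of the corrector}

Let $P=P_{\la/32}$. We define $Z=(Z_1,\dots,Z_J)$ one interval at a time, starting from $Z=0$ for $t\le0$. Once $Z(t_n)$ is known, define $r_j$ and $\rho_j$ on $I_n$ by the \emph{feedback rule}
\begin{equation}\label{rule}
D_tr_j=0,\qquad r_j(t_n)=\tau^{-1}Z_j(t_n),\qquad \rho_j=2M+r_j .
\end{equation}
Then continue $Z$ to $I_n$ by solving
\begin{gather}
D_tZ_j=-g_j^2r_j-H_jPG,\label{Zeq}\\
G=R+\sum_iK_i(\theta,PZ_i)+\sum_ig_i^2\rho_i\big(B(\na\phi_i)-B_i\big).\label{G}
\end{gather}
This is a linear transport system for $Z$ with a bounded perturbation. It has a unique smooth solution by Lemma \ref{transport}.

The functions $r_j,\rho_j,\phi_j$ may jump at the times $t_n$, but they enter \eqref{Zeq}--\eqref{G} only with a factor $g_j^2$. On both sides of $t_n$, therefore, $Z$ solves the same equation with smooth coefficients. So $Z$ and $G$, extended by zero to $t<0$, are smooth on $\R\times\T^2$.

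\begin{prop}\label{feedback}
On every interval $I_n$,
\begin{equation}\label{Zest}
M\le\rho_j\le3M,\qquad \|r_j\|_4+\|G\|_4\lesssim M,\qquad \|Z\|_4\lesssim\tau M,
\end{equation}
with constants independent of $n$. If $t_n\ge t_*$, then $G=0$ on $I_n$, and $Z=0$ near the right endpoint of $I_n$.
\end{prop}

\begin{proof}
We prove by induction that $\|Z(t_n)\|_4\le\tau M$. This is clear for $n=0$. Assume it for some $n$, and work on $I_n$. By \eqref{rule} we have $|r_j|\le M$, and Lemma \ref{transport} gives $\|r_j\|_4\lesssim M$. Write
\begin{equation}\label{ZY}
Z_j(t)=\Big(\tau-\int_{t_n}^tg_j^2\,ds\Big)r_j(t)+Y_j(t).
\end{equation}
Then $D_tY_j=-H_jPG$ and $Y_j(t_n)=0$. By \eqref{hyp2}, \eqref{Kest} and \eqref{phase},
\[
\|G\|_4\lesssim\ell^{-2}M+\ell^{-2}\tau^{-1}\|Z\|_4+\ell^{-3}M\lesssim\ell^{-2}\big(M+\tau^{-1}\|Y\|_4\big).
\]
Lemmas \ref{transport} and \ref{bern}(iii) now give
\[
\|Y\|_4\lesssim\tau\ell\|G\|_4\lesssim\ell^{-1}\big(\tau M+\|Y\|_4\big).
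\]
The constants do not depend on $n$. For large $\ell$ we conclude that $\|Y\|_4\le\tau M$, and \eqref{Zest} follows.

The first term on the right of \eqref{ZY} vanishes near $t_{n+1}$. Hence $Z(t_{n+1})=Y(t_{n+1})$, which closes the induction.

If $t_n\ge t_*$, then $\theta$, $u$ and $R$ vanish on $I_n$, and $\na\phi_j=\xi_j$ there. So $G=0$ and $Y=0$ on $I_n$, which proves the last assertion.
\end{proof}

Let $n_*$ be the first index with $t_{n_*}\ge t_*$. We stop at the end of $I_{n_*}$: outside $[0,t_{n_*+1}]$ we set $g_j$, $Z$ and $G$ equal to zero. By Proposition \ref{feedback} they remain smooth, and \eqref{Zeq}--\eqref{G} hold for all $t$. Note that $t_{n_*+1}\le t_*+2\tau$. Define
\[
z=\sum_jQ_jPZ_j,\qquad \tilde\theta=\theta+z,\qquad \tilde u=T\tilde\theta,\qquad S=\sum_jg_j^2\rho_jB(\na\phi_j).
\]
Both $\tilde\theta$ and $\tilde u$ have frequency at most $\la/32$. The operators $Q_j$, $TQ_j$ and $\Lambda^{-1}Q_j$ have degrees $2$, $2+\delta$ and $1$. Hence \eqref{Zest} and Lemma \ref{bern} give $\|z\|_2\lesssim\mu^2\tau M$, $\|Tz\|_2\lesssim\ell\mu^{2+\delta}\tau M$ and $\|\Lambda^{-1}z\|_0\lesssim\ell\mu\tau M$. By \eqref{par}, these imply
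\begin{equation}\label{zest}
\tau\mu^{1+\delta}\|z\|_2\lesssim\ep,\qquad \tau\mu\|Tz\|_2\lesssim\ell\ep,\qquad \|z\|_0\lesssim A,\qquad \|\Lambda^{-1}z\|_0\lesssim\ell A/\la .
\end{equation}

\subsection{The error after the feedback step}

Up to an acceptable error, the corrector replaces $R$ by $-S$, which involves one direction at a time.

\begin{lem}\label{RF}
We have $\pa_t\tilde\theta+\tilde u\cdot\na\tilde\theta=\dd(R_F-S)$, where $\|R_F\|_0\lesssim\ell^2\ep M$.
\end{lem}

\begin{proof}
The left side equals $\dd R+\pa_tz+\cN(\theta,z)+\frac12\cN(z,z)$. By \eqref{Kid}, \eqref{Zeq} and \eqref{QH},
\begin{align*}
\pa_tz+\cN(\theta,z)&=\sum_j\big(Q_jD_tPZ_j+\dd K_j(\theta,PZ_j)\big)\\
&=\sum_jQ_j\big([u\cdot\na,P]Z_j-g_j^2Pr_j\big)+\dd\Big(\sum_jK_j(\theta,PZ_j)-P^2G\Big).
\end{align*}
Since $Q_j$ annihilates the constant $2M$,
\[
\dd S=\sum_jg_j^2Q_jr_j+\dd\sum_jg_j^2\rho_j\big(B(\na\phi_j)-B_j\big).
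\]
Add these identities, use \eqref{G}, and apply \eqref{Kid} also to $\cN(z,z)=\sum_j\cN(z,Q_jPZ_j)$. This gives the stated equation with
\begin{align*}
R_F={}&(1-P^2)G+\sum_j\big([u\cdot\na,P]Z_j+g_j^2(1-P)r_j\big)B_j\\
&+\frac12\sum_j\big((Tz\cdot\na PZ_j)B_j+K_j(z,PZ_j)\big).
\end{align*}
By Lemma \ref{bern}(i), \eqref{hyp2} and \eqref{Zest}, the first line is bounded by a constant times
\[
\frac\mu\la\Big(\|G\|_1+\|\na u\|_0\|Z\|_1+\max_j\|r_j\|_1\Big)\lesssim\frac\mu\la M\le\ep M .
\]
By \eqref{Kest}, \eqref{Zest} and \eqref{zest}, the second line is bounded by a constant times
\[
\big(\mu\|Tz\|_0+\ell^2\mu^{1+\delta}\|z\|_1\big)\tau M\lesssim\ell^2\ep M .\qedhere
\]
\end{proof}

\section{The Nash step}

\subsection{The waves}

The waves must follow the corrected velocity. Let $\tilde D_t=\pa_t+\tilde u\cdot\na$, and on each $I_n$ solve
\[
\tilde D_t\tilde\phi_j=0,\qquad \tilde\phi_j(t_n,x)=\xi_j\cdot x .
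\]
By \eqref{hyp2} and \eqref{zest}, $\tau\|\na\tilde u\|_1\lesssim\ell^{-3}+\ell\ep\lesssim\ell^{-1}$. The periodic function $\tilde\phi_j-\phi_j$ vanishes at $t_n$ and satisfies $\tilde D_t(\tilde\phi_j-\phi_j)=-Tz\cdot\na\phi_j$. Lemma \ref{transport} with $N=2$ gives
\begin{equation}\label{stab}
\|\na\tilde\phi_j-\na\phi_j\|_1\lesssim\mu\|\tilde\phi_j-\phi_j\|_2\lesssim\mu\tau\|Tz\|_2\|\na\phi_j\|_2\lesssim\ell\ep .
\end{equation}
Together with \eqref{phase}, this shows that, for large $\ell$,
\begin{equation}\label{phase2}
|\na\tilde\phi_j-\xi_j|\le\tfrac1{64},\qquad |\na^2\tilde\phi_j|\le\mu .
\end{equation}

Let $\Pi_j=\chi(32(D/\la-\xi_j))$, and define
\[
\beta_j=\la^{\frac{1-\delta}2}g_j\sqrt{\rho_j},\qquad f_j=\beta_je^{i\la\tilde\phi_j},\qquad w_j=\Pi_jf_j,\qquad W=\sum_j(w_j+\overline{w_j}).
\]
These functions are periodic because $\la\xi_j\in\Z^2$. They are smooth because $\rho_j\ge M$ and $g_j$ vanishes near each $t_n$. At any time at most one $w_j$ is nonzero. The Fourier support of $w_j$ lies in $|k-\la\xi_j|\le\la/32$, so that of $W$ lies in $\la/16\le|k|\le\la/4$. By \eqref{par}, \eqref{Zest} and Lemma \ref{bern},
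\begin{equation}\label{West}
\|\beta_j\|_1+\la^{-1}\|\na f_j\|_0+\|W\|_0+\la^{-\delta}\|TW\|_0+\la\|\Lambda^{-1}W\|_0\lesssim A .
\end{equation}

\subsection{The linear error}

\begin{lem}\label{RL}
We have $\tilde D_tW+TW\cdot\na\tilde\theta=\dd R_L$, where $\|R_L\|_0\lesssim\ep M$.
\end{lem}

\begin{proof}
Call the left side $L$. Since $\tilde D_t\tilde\phi_j=0$ and $D_t\rho_j=0$,
\[
\tilde D_tw_j=\Pi_j\Big[\big(\la^{\frac{1-\delta}2}g_j'\sqrt{\rho_j}+Tz\cdot\na\beta_j\big)e^{i\la\tilde\phi_j}\Big]+[\tilde u\cdot\na,\Pi_j]f_j .
\]
By Lemma \ref{bern}(i), \eqref{zest} and \eqref{West},
\[
\|\tilde D_tw_j\|_0\lesssim\big(\tau^{-1}+\mu\|Tz\|_0+\|\na\tilde u\|_0\big)A\lesssim A/\tau .
\]
As $\la^\delta\le\mu^\delta$, we also have $\|TW\cdot\na\tilde\theta\|_0\lesssim A\mu^{1+\delta}\|\tilde\theta\|_1\lesssim A/\tau$, by \eqref{hyp2} and \eqref{zest}. The Fourier support of $L$ lies in $\la/32\le|k|\le\la$. Therefore $R_L=(\Delta^{-1}L)\I$ satisfies $\|R_L\|_0\lesssim A/(\tau\la^2)=\ep M$.
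\end{proof}

\subsection{The oscillation error}

\begin{lem}\label{RO}
We have $TW\cdot\na W=\dd(S+R_O)$, where $\|R_O\|_0\lesssim\ell\ep M$.
\end{lem}

\begin{proof}
Let $\kappa$ be the kernel with Fourier transform $\hat\kappa(k)=m(k)\big(\chi(k/\la)-\chi(16k/\la)\big)$. It satisfies the hypotheses of Lemma \ref{IK}, and $\hat\kappa=m$ for $\la/16\le|k|\le\la/2$. Thus $\cN(w_j,\overline{w_j})=\dd\cB_\kappa(w_j,\overline{w_j})$. Different waves have disjoint supports in time, so the stated identity holds with
\begin{equation}\label{ROdef}
R_O=\sum_j\operatorname{Re}\Big(2\Delta^{-1}(Tw_j\cdot\na w_j)\I+\cB_\kappa(w_j,\overline{w_j})-g_j^2\rho_jB(\na\phi_j)\Big).
\end{equation}
We estimate one summand and drop the index $j$. Fix $(t,x)$ and put $\eta=\na\tilde\phi(t,x)$. Taylor's formula, \eqref{phase2} and \eqref{West} give, for all $y\in\R^2$,
\begin{equation}\label{taylor}
|f(x+y)-f(x)e^{i\la\eta\cdot y}|\lesssim A\mu\big(|y|+\la|y|^2\big)\le\ep A(1+\la|y|)^2 .
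\end{equation}
For a fixed $\sigma\in C_c^\infty(\R^2)$, integrate this against the kernel of $\sigma(D/\la)$. The result is
\[
\sigma(D/\la)f(x)=\sigma(\eta)f(x)+O(\ep A).
\]
Take for $\sigma(k)$ the product of $\chi(32(k-\xi))$ with $1$, $ik$ or $m(k)$. The cutoff equals $1$ at $k=\eta$, by \eqref{phase2}. Hence, uniformly in $(t,x)$,
\begin{equation}\label{micro}
w=f+O(\ep A),\qquad \la^{-1}\na w=i\eta f+O(\ep A),\qquad \la^{-\delta}Tw=m(\eta)f+O(\ep A).
\end{equation}

\emph{The high-frequency term.} Since $m(\eta)\cdot\eta=0$, \eqref{micro} gives $\|Tw\cdot\na w\|_0\lesssim\ep\la^{1+\delta}A^2$. This product has Fourier support in $|k-2\la\xi|\le\la/16$. By Lemma \ref{bern}(ii), the first term in \eqref{ROdef} is $O(\ep\la^{\delta-1}A^2)=O(\ep M)$.

\emph{The low-frequency term.} By \eqref{taylor}, \eqref{micro} and $|w|+|f|\lesssim A$, for $0\le s\le1$ we have
\[
w(x-(1-s)y)\,\overline{w(x+sy)}=\beta(x)^2e^{-i\la\eta\cdot y}+O\big(\ep A^2(1+\la|y|)^2\big).
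\]
By scaling, $\int|\kappa(y)||y|(1+\la|y|)^2dy\lesssim\la^{\delta-1}$. Moreover, $-\int(\kappa(y)\odot y)e^{-ik\cdot y}dy$ is the symmetric part of $-i\na\hat\kappa(k)$. Near $k=\la\eta$ we have $\hat\kappa=m$, so at that point this matrix is $B(\la\eta)=\la^{\delta-1}B(\eta)$. Therefore
\[
\cB_\kappa(w,\overline w)=\la^{\delta-1}\beta^2B(\eta)+O(\ep\la^{\delta-1}A^2)=g^2\rho B(\na\tilde\phi)+O(\ep M).
\]
By \eqref{stab}, replacing $\na\tilde\phi$ with $\na\phi$ costs $O(\ell\ep M)$.
\end{proof}

\subsection{The new stress and the proof of Proposition \ref{step}}

Set $\theta'=\tilde\theta+W$. It is real, has zero mean, and has frequency at most $\la/4$. Adding the identities of Lemmas \ref{RF}, \ref{RL} and \ref{RO}, we get
\[
\pa_t\theta'+T\theta'\cdot\na\theta'=\dd(R_F+R_L+R_O).
\]
The left side has frequency at most $\la/2$, so $P_\la$ leaves it unchanged. Hence $(\theta',R')$ solves \eqref{ASR} with
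\[
R'=P_\la(R_F+R_L+R_O).
\]
By their explicit formulas, $\theta'$ and $R'$ are smooth and vanish for $t\notin[0,t_*+2\tau]$. Both have frequency at most $\la$. The three lemmas give
\[
\|R'\|_0\lesssim\ell^2\ep M=\ell^2h^2(\mu/\la^2)^p .
\]
Since $\delta\le0$, \eqref{hyp} implies $\|\theta\|_0\le A$. With \eqref{zest} and \eqref{West}, this yields $\|\theta'\|_0\lesssim A$ and $\|\Lambda^{-1}(\theta'-\theta)\|_0\lesssim\ell A/\la$. These are the bounds \eqref{concl}. \qed

\appendix
\section{Standard tools}

The norms $\|\cdot\|_N$ are the weighted norms of Section \ref{notation}.

\begin{lem}\label{bern}
Let $1\le\mu\le\la=2^\ell$ with $\ell\ge1$, and let $f$ and $v$ be smooth and periodic.
\begin{enumerate}
\item[(i)] For fixed $\sigma\in C_c^\infty(\R^2)$ and any $\nu>0$, we have $\|\sigma(D/\nu)f\|_N\lesssim\|f\|_N$ and
\[
\|f-P_\nu f\|_0\lesssim\nu^{-1}\|\na f\|_0,\qquad \|[v\cdot\na,\sigma(D/\nu)]f\|_0\lesssim\nu^{-1}\|\na v\|_0\|\na f\|_0 .
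\]
\item[(ii)] If $f$ has frequency at most $\mu$, then $\|f\|_N\lesssim\|f\|_0$. If $f$ has Fourier support in $\nu/32\le|k|\le2\nu$ and $H$ has degree $d\in\R$, then $\|Hf\|_0\lesssim\nu^d\|f\|_0$.
\item[(iii)] For $0\le d\le N$ we have $\nu^d\|\Delta_\nu f\|_0\lesssim\mu^d\|f\|_N$. If $f$ has frequency at most $\la$ and $H$ has degree $d\ge0$, then $\|Hf\|_N\lesssim\ell\mu^d\|f\|_{N+\lceil d\rceil}$ for all $N\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\sigma(D/\nu)$ is convolution over $\R^2$ with $\kappa(y)=\nu^2\check\sigma(\nu y)$, and $\int|\kappa(y)||y|^Ndy\lesssim\nu^{-N}$. The kernel of $P_\nu$ has integral one, and the commutator equals $\int\kappa(y)\,(v(x)-v(x-y))\cdot\na f(x-y)\,dy$. This proves (i).

For (ii), multiply the symbol of $\pa^\alpha$ or of $H$ by a rescaled cutoff that equals $1$ on the given ball or annulus, and use (i).

For (iii), write $\Delta_\nu f=(\Delta^{-1}\div)^N\Delta_\nu\na^Nf$. By (i) and (ii),
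\[
\|\Delta_\nu f\|_0\lesssim\min\{1,(\mu/\nu)^N\}\|f\|_N\le(\mu/\nu)^d\|f\|_N .
\]
To get the last assertion, apply this and (ii) to each of the $O(\ell)$ terms of $H\pa^\alpha f=\sum_{\nu\le2\la}H\Delta_\nu\pa^\alpha f$.
\end{proof}

\begin{lem}\label{transport}
Let $v$ be a smooth vector field on $[s,s+\tau]\times\T^2$, and let $N\ge1$. If $\tau\|\na v\|_{N-1}\le1$, then every smooth periodic $f$ satisfies
\[
\|f\|_N\lesssim\|f(s)\|_N+\tau\|(\pa_t+v\cdot\na)f\|_N .
\]
Moreover, let $\mathcal L(t)$ be a smooth family of linear operators that are bounded on every $C^N(\T^2)$. Then, for smooth $F$ and $f(s)$, the system $(\pa_t+v\cdot\na)f=\mathcal Lf+F$ has a unique smooth solution.
\end{lem}

\begin{proof}
For $|\alpha|\le N$, the product rule gives $\mu^{-|\alpha|}\|[\pa^\alpha,v\cdot\na]f(t)\|_0\lesssim\|\na v\|_{N-1}\|f(t)\|_N$. Integrate $\pa^\alpha f$ along the flow of $v$ and use Gr\"onwall's inequality.

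For the second statement, integration along the flow turns the system into a linear Volterra equation. Its Picard iterates converge in every $C_tC^N_x$. Smoothness in time then follows from the equation.
\end{proof}

\begin{lem}\label{form}
For smooth $\varphi$ and smooth $f,\psi$ of zero mean on $\T^2$,
\[
\Big|\int_{\T^2}\varphi\,\cN(f,\psi)\,dx\Big|\lesssim\Big(\sum_k|k|^4|\hat\varphi(k)|\Big)\|f\|_{\dot H^{(\delta-1)/2}}\|\psi\|_{\dot H^{(\delta-1)/2}} .
\]
\end{lem}

\begin{proof}
The symbol of $\cN$ is $-(\xi^\perp\cdot\eta)(m_0(\xi)-m_0(\eta))$, with $\xi,\eta\in\Z^2\setminus\{0\}$. Let $k=\xi+\eta$. Then $\xi^\perp\cdot\eta=\xi^\perp\cdot k$ and $m_0(\eta)=m_0(\xi-k)$. If $|k|\le|\xi|/2$, then $|\eta|$ is comparable to $|\xi|$, and the symbol is $O(|k|^2|\xi|^{\delta-1})$ by the mean value theorem. Otherwise $1\le|\xi|,|\eta|\le3|k|$, and the symbol is $O(|k|^2)$. In both cases it is $O\big(|k|^4(|\xi||\eta|)^{(\delta-1)/2}\big)$. Apply the Cauchy--Schwarz inequality for each fixed $k$, and sum over $k$.
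\end{proof}

\end{document}
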